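\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\def\cS{{\cal S}}\def\cR{{\cal R}}\def\cA{{\cal A}}\def\cO{{\cal O}}
\def\cB{{\cal B}}\def\cC{{\cal C}}\def\cN{{\cal N}}\def\cE{{\cal E}}
\def\cF{{\cal F}}\def\cP{{\cal P}}
\def\fh{{\mathfrak h}}\def\fk{{\mathfrak k}}\def\fu{{\mathfrak u}}
\def\fv{{\mathfrak v}}\def\fw{{\mathfrak w}}\def\fM{{\mathfrak M}}
\def\rr{{\mathbb R}}\def\cc{{\mathbb C}}\def\nn{{\mathbb N}}\def\EE{{\mathbb E}}
\def\d{{\rm d}}\def\e{{\rm e}}\def\i{{\rm i}}\def\CAR{{\rm CAR}}
\def\bbeta{{\boldsymbol{\beta}}}\def\bmu{{\boldsymbol{\mu}}}\def\bv{{\boldsymbol{v}}}
\def\tA{\widetilde{\cA}}\def\tO{\widetilde{\cO}}\def\gr{{\rm gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Steady states of open Fermi systems\\ at arbitrary interaction strength}
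\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.}
We consider a finite sample of interacting fermions coupled to free leads with arbitrary positive
temperatures, chemical potentials and biases. Cornean, Moldoveanu and Pillet constructed its
non-equilibrium steady state (NESS) for weak interactions, in the absence of one-particle bound states
and real resonances. We remove both restrictions when the contacts are regular at the band edges. For
every sample and every interaction, each expectation value is then a trigonometric polynomial in
time plus a vanishing term, and the NESS exists if and only if no non-trivial observable is conserved.
For a class of samples which includes the Anderson model, we show that any non-zero interaction
destroys all conserved observables. For tight-binding chains, regularity is achieved by adding one
arbitrarily weak bond per lead. Without regularity, we prove convergence for the same class, at every
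non-zero interaction strength, when the leads are in mutual equilibrium.
\end{quote}

\section{Introduction and motivation}

A small conductor attached to reservoirs with different temperatures or chemical potentials is expected
to settle into a steady state. For independent fermions this is a question of one-particle scattering
theory, and convergence is obstructed by the oscillations that bound states produce \cite{AJPP,Ne}. For
interacting fermions, the general convergence theorems we know of require a small parameter. Either
the system is weakly coupled to the reservoirs and satisfies a golden rule condition
\cite{JP2,MMS,DK}, or the interaction is weak and a Dyson series can be summed uniformly in time
\cite{BM,FMU,JOP,BMa}. For the related spin-boson model, \cite{KMS} allows any coupling to the
reservoir but needs a small tunneling amplitude. See \cite{DJP} for a recent survey.

The closest work to ours is that of Cornean, Moldoveanu and Pillet. Theorem 3.1 of \cite{CMP} states
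that a sample coupled to tight-binding chains approaches a NESS, independent of its initial state,
under two hypotheses:
\begin{enumerate}[(i)]
\item the coupled one-particle Hamiltonian has no eigenvalue and no real resonance;
\item the interaction strength $|\xi|$ is small.
\end{enumerate}
The first one excludes, for instance, a weakly coupled dot with a level outside the bands. The removal
of either hypothesis is posed as an open problem in \cite{CMP}. Both problems are described as widely
open in \cite{CMa}, even for the mean-field dynamics.

Here we remove (i) and (ii) together, under a regularity condition (R) on the contacts at the band
edges. We determine the large time behavior for all samples and all interactions, and find that conserved
observables are the only obstruction to the existence of the NESS (Theorem \ref{main}). We then give a
finite dimensional criterion for their absence (Theorem \ref{cons}). In particular, under (R) the
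Anderson model has a NESS for every $\xi\neq0$, at all positive temperatures and all biases.

Condition (R) holds for a point contact on the surface of a three-dimensional lead. For the chains of
\cite{CMP} it holds after adding one arbitrarily weak bond per lead, but it fails for the bare contact
at the end of the chain. For that contact we remove (i) and (ii) only when the leads are in mutual
equilibrium (Theorem \ref{rte}). The general non-equilibrium problem for the bare contact remains open.

The proofs use no expansion. They start from the incoming and outgoing fields of algebraic scattering
theory \cite{Ro,Ru}, but do not need asymptotic completeness. We first show that the system forgets its
past if the incoming fields are kept at infinite temperature for long enough. A thermal state
contains such a stretch with positive weight, and this gives a contraction. Separately, an analytic
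continuation in the energy shows that interactions force the incoming and outgoing fields {\sl together}
to generate the whole algebra.

Several ingredients are borrowed. The purification of the leads is that of Araki and Wyss \cite{AW}. The
translation representation is that of Lax and Phillips, which Jak\v si\'c and Pillet used to treat
classical open systems non-perturbatively \cite{JP1}. Averaging over unitaries goes back to Dixmier,
and the contraction is modeled on Doeblin's argument for Markov chains. The analytic continuation is
in the spirit of the Reeh-Schlieder theorem. For Markovian dynamics, related criteria and a related
scattering theory are found in \cite{Fr,KM}.

Section \ref{model} describes the model and Section \ref{results} states the results. They are proved in
Section \ref{proofs}. Section \ref{open} discusses what is left open.

\section{The model}\label{model}
\subsection{The one-particle setup}

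The sample is a finite set $\cS$, with a self-adjoint operator $h_\cS$ on $\fh_\cS=\ell^2(\cS)$. We
describe the leads $j=1,\ldots,m$ in their spectral representation. Thus $\fh_j=L^2(I_j)$, where the
band $I_j$ is a bounded open interval, and $h_j$ is multiplication by the energy $E$. The bias $v_j$ is
included in $h_j$. We set
$$
\fh_\cR=\oplus_j\fh_j,\qquad \fh=\fh_\cS\oplus\fh_\cR,\qquad h_\cR=0\oplus(\oplus_jh_j).
$$
The tunneling Hamiltonian is
$$
h_{\rm T}=\sum_{j=1}^m\big(|g_j\rangle\langle\phi_j|+|\phi_j\rangle\langle g_j|\big),
$$
where $\phi_j\in\fh_\cS$ is a unit vector. We always assume that the {\sl contact} $g_j\in\fh_j$ is
continuous on $I_j$ and has finitely many zeros.

\medskip\noindent{\bf Example 1: chains.} Let the lead be $\ell^2(\nn)$ with nearest neighbor hopping
$-c_\cR$ and potential $v_j$, and let the contact be a finitely supported vector $\chi_j\neq0$.
With $E=v_j-2c_\cR\cos k$, one has
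\begin{equation}\label{chain}
g_j(E)=\frac{\sum_x\chi_j(x)\sin((x+1)k)}{\sqrt{\pi c_\cR\sin k}}
=p_j(E)\big(4c_\cR^2-(E-v_j)^2\big)^{1/4},
\end{equation}
where $p_j$ is a polynomial. The model of \cite{CMP} has the {\sl bare contact} $\chi_j=d_j\delta_0$.
General finitely supported contacts are used in \cite{CMa}.

\medskip\noindent{\bf Example 2: half-spaces.} Let the lead be $\ell^2(\nn\times{\mathbb Z}^2)$ with
nearest neighbor hopping, and let the contact be a multiple of $\delta_0$. Only the cyclic subspace of
the contact is coupled to the sample, and we take it as $\fh_j$. Then $g_j\ge0$, and $g_j^2$ is a multiple
of the convolution of a semicircle law with two arcsine laws.

\subsection{The many-body setup}

Let $\cA=\CAR(\fh)$ be the $C^\ast$-algebra generated by the fields $a^\#(f)$, with
$\{a(f),a^\ast(g)\}=\langle f|g\rangle$ (see \cite{BR2}). The {\sl observables} are its gauge-invariant
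elements, and they form a subalgebra $\cO$. We write $a_x=a(\delta_x)$, $n_x=a_x^\ast a_x$ and
$\psi_j=a(\phi_j)$.

The interaction $W$ is any self-adjoint observable in $\CAR(\fh_\cS)$. For $\xi\in\rr$ let
$$
K_\cS=\d\Gamma(h_\cS)+\xi W,\qquad
H_{\rm T}=\sum_j\big(a^\ast(g_j)\psi_j+\psi_j^\ast a(g_j)\big),\qquad
K=\d\Gamma(h_\cR)+K_\cS+H_{\rm T}.
$$
The dynamics is $\tau^t(X)=\e^{\i tK}X\e^{-\i tK}$. The free dynamics of the leads is given by
$\tau_\cR^t(a(f))=a(f_t)$, where $f_t=\e^{\i th_\cR}f$.

An observable is {\sl conserved} if it is fixed by $\tau$, and {\sl trivial} if it is a scalar.
We denote by $\cB$ the linear span of all $B\in\cO$ such that $\tau^t(B)=\e^{\i\lambda t}B$ for some
$\lambda\in\rr$ and all $t$.

\subsection{Non-equilibrium steady states}

We use the definitions of \cite{CMP}. Given $\bbeta\in\,]0,\infty[^m$ and $\bmu\in\rr^m$, let $\omega_\cR$
be the gauge-invariant quasi-free state with density $\frac12\oplus(\oplus_j\rho_j)$, where
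$$
\rho_j(E)=\big(1+\e^{\beta_j(E-v_j-\mu_j)}\big)^{-1}.
$$
This state is faithful. A gauge-invariant state is {\sl almost-$(\bbeta,\bmu)$-KMS} if it is normal with
respect to $\omega_\cR$. The initial states of the partitioning and partition-free scenarios are of this
kind. One says that {\sl the $(\bbeta,\bmu,\bv)$-NESS exists} if there is a state $\omega_+$ such that
$$
\lim_{t\to+\infty}\omega(\tau^t(A))=\omega_+(A)
$$
for all $A\in\cO$ and all almost-$(\bbeta,\bmu)$-KMS states $\omega$.

Put $\gamma_t=\tau^{-t}\circ\tau_\cR^t$. For $X\in\CAR(\fh_\cR)$, the norm limits
\begin{equation}\label{moller}
\alpha_\pm(X)=\lim_{t\to\pm\infty}\gamma_t(X)
\end{equation}
exist for every $\xi$ (Lemma \ref{cook}). We call $\alpha_+(a^\#(f))$ the {\sl incoming} fields and
$\alpha_-(a^\#(f))$ the {\sl outgoing} fields. The $C^\ast$-algebra which they generate together is
denoted by $\cN$.

\section{Results}\label{results}
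\subsection{Existence of the NESS}

Our regularity condition involves neither the sample nor the interaction.
\begin{quote}
{\bf(R)} Each $g_j$, extended by zero, belongs to the Sobolev space $H^s(\rr)$ for some $s>1$.
\end{quote}

\begin{theorem}\label{main}
Assume {\rm(R)}, and let $h_\cS$, $\phi_j$, $W$, $\xi$ and $\bv$ be arbitrary.
\begin{enumerate}[{\rm(1)}]
\item $\cB$ is a finite dimensional $\ast$-algebra.
\item For every $(\bbeta,\bmu)$ there is a conditional expectation $\cE$ of $\cO$ onto $\cB$, commuting
with $\tau$, such that
$$
\lim_{t\to+\infty}\big[\omega(\tau^t(A))-\omega(\tau^t(\cE A))\big]=0
$$
for all $A\in\cO$ and all almost-$(\bbeta,\bmu)$-KMS states $\omega$. In particular,
$\omega(\tau^t(A))$ is a trigonometric polynomial plus a vanishing term, and its time average converges.
\item The $(\bbeta,\bmu,\bv)$-NESS exists if and only if every conserved observable is trivial. It is then
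mixing: $\omega_+(X\tau^t(A)Y)\to\omega_+(XY)\,\omega_+(A)$ as $t\to+\infty$, for all $A,X,Y\in\cO$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark 1.} By \eqref{chain}, a chain satisfies (R) if and only if $p_j$ vanishes at both
band edges, that is,
$$
\sum_x(\pm1)^x(x+1)\chi_j(x)=0.
$$
This fails for the bare contact. It holds for
$$
\chi_j=d_j\Big(\delta_0-\frac{\delta_{2N}}{2N+1}\Big),\qquad N\ge1,
$$
which is arbitrarily close to it. If the sites $0,\ldots,2N$ are counted as part of the sample, the
modified system is itself one of the models of \cite{CMP}.

\medskip\noindent{\bf Remark 2.} Example 2 satisfies (R) as it stands. The Fourier transform of $g_j^2$ is
$O(|t|^{-5/2})$, so $g_j^2\in H^s$ for $s<2$. This function is positive inside the band. At distance
$\epsilon$ from an edge it equals $\epsilon^{3/2}$ times a non-vanishing analytic function. Hence
$g_j\in H^s$ for $s<5/4$.

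\medskip\noindent{\bf Remark 3.} The frequencies in (2) and the criterion in (3) do not depend on
$(\bbeta,\bmu)$. The theorem applies to the currents and, with $A=a_y^\ast\tau^s(a_x)$, to the
Green-Keldysh functions. Unlike the perturbative theorem of \cite{CMP}, it gives no series for the limit.

\subsection{Absence of conserved observables}

For $\xi=0$, the occupation number of a one-particle bound state is conserved. The next result shows that
interactions remove this obstruction. It concerns pair interactions
\begin{equation}\label{pair}
W=\frac12\sum_{x,y\in\cS}w(x,y)n_xn_y,\qquad w(x,y)=w(y,x)\in\rr,\qquad w(x,x)=0,
\end{equation}
and it does not use (R).
\begin{quote}
{\bf(I)} $W$ has the form \eqref{pair} and $\phi_j=\delta_{x_j}$ for some {\sl contact sites}
$x_j\in\cS$. For each $j$ there is a site $y$ with $w(x_j,y)\neq0$ which either is a contact site or
satisfies $\langle\delta_y|h_\cS\delta_{x_j}\rangle\neq0$.

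{\bf(C)} The $\ast$-algebra $\cN_\cS$ generated by the iterated commutators
$[K_\cS,[\cdots,[K_\cS,\psi_j]\cdots]]$ of all orders $n\ge0$ is the whole matrix algebra $\CAR(\fh_\cS)$.
\end{quote}

\begin{theorem}\label{cons}
Assume {\rm(I)} and $\xi\neq0$. The following are equivalent.
\begin{enumerate}[{\rm(1)}]
\item Condition {\rm(C)} holds.
\item $\cN=\cA$.
\item Every conserved observable is trivial.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm(R)}, {\rm(I)} and $\xi\neq0$. For any $\bbeta$, $\bmu$ and $\bv$, the
$(\bbeta,\bmu,\bv)$-NESS exists if and only if {\rm(C)} holds.
\end{corollary}

\noindent{\bf Remark 1.} If the $\phi_j$ form a cyclic set for $h_\cS$, then (C) holds for all but finitely
many $\xi$. Indeed, it holds for $\xi=0$, and the linear independence of finitely many words in the
generators is the non-vanishing of a polynomial in $\xi$. Hypothesis (i) of the introduction implies
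cyclicity, because an eigenvector of $h_\cS$ orthogonal to all $\phi_j$ is a bound state.

\medskip\noindent{\bf Remark 2.} For pair interactions, $a_y\in\cN_\cS$ implies
$a(h_\cS\delta_y)\in\cN_\cS$. To see this, set $V_y=\sum_zw(y,z)n_z$ and note that
$[a_y,K_\cS]=a(h_\cS\delta_y)+\xi V_ya_y$, while $\{[a_y,K_\cS],a_y^\ast\}-\xi V_y$ is a scalar.
So (C) holds for every $\xi$ if the hopping graph is a disjoint union of paths, each ending at a contact
site. Thus (I) and (C) hold for the Anderson model, for Hubbard chains, and for spinless chains with
nearest neighbor interactions, when the leads are attached at the ends. The on-site energies are
arbitrary. Each spin component counts as a separate site or lead.

\subsection{Return to equilibrium for arbitrary contacts}

When the leads are in mutual equilibrium, (R) is not needed.

\begin{theorem}\label{rte}
Assume {\rm(I)}, {\rm(C)} and $\xi\neq0$. If $\beta_j=\beta$ and $\mu_j+v_j=\mu$ for all $j$, then the
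$(\bbeta,\bmu,\bv)$-NESS exists. It is the $(\beta,\mu)$-KMS state of $\tau$, and it is mixing.
\end{theorem}

This applies to the bare contact. An arbitrarily weak interaction therefore restores return to
equilibrium in the presence of one-particle bound states, however far from the bands they lie.

\section{Proofs}\label{proofs}
\subsection{Preliminaries}

We write $[\,\cdot\,,\cdot\,]_\gr$ for the graded commutator, which is the anticommutator if both
arguments are odd and the commutator otherwise. We use the following standard facts.
\begin{enumerate}[(a)]
\item Even elements of $\CAR(\fw)$ commute with $\CAR(\fw^\perp)$. Since $f_t\to0$ weakly for a lead
vector $f$, one has $\|[a^\#(f_t),X]_\gr\|\to0$ as $|t|\to\infty$.

\item For a closed subspace $\fw$, let $\EE_\fw$ be the trace preserving conditional expectation onto
$\CAR(\fw^\perp)$. If $\fu$ is finite dimensional and $X$ is even, then
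$\EE_\fu X=\int u^\ast Xu\,\d u$, the Haar average over the unitary group of $\CAR(\fu)$. This integral
equals the finite average over the monomials in the Majorana operators of an orthonormal basis of $\fu$.
As $\fu\uparrow\fw$, $\EE_\fu X\to\EE_\fw X$ in norm. Hence, for even $X$,
\begin{equation}\label{poinc}
\|X-\EE_\fw X\|\le\sup\{\|[u,X]\|\,:\,u\in\CAR(\fw)\text{ unitary}\}.
\end{equation}
For $X$ in the von Neumann algebra of the trace the convergence is weak, and \eqref{poinc} still holds.

\item A continuous one-parameter automorphism group of a finite dimensional $C^\ast$-algebra other than
$\cc$ fixes a non-scalar element. Indeed, the group is inner and fixes its own generator. If that
generator is a scalar, every element is fixed.
\end{enumerate}
We put $\hat\varphi(t)=\int\e^{-\i tE}\varphi(E)\,\d E$.

\begin{lemma}\label{cook}
The limits \eqref{moller} exist. They define unital $\ast$-morphisms which commute with the gauge group and
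satisfy $\tau^t\circ\alpha_\pm=\alpha_\pm\circ\tau_\cR^t$. If $f\in\fh_j$ and
$\varphi=\bar fg_j\in C_0^\infty(I_j)$, then
\begin{equation}\label{inout}
\alpha_\pm(a(f))=a(f)+\i\int_0^{\pm\infty}\hat\varphi(t)\,\tau^{-t}(\psi_j)\,\d t.
\end{equation}
For $X\in\CAR(\fh_\cR)$ and $A\in\cO$,
\begin{equation}\label{asym}
\lim_{t\to\pm\infty}\|\tau^t(\alpha_\pm X)-\tau_\cR^t(X)\|=0,\qquad
\lim_{t\to\pm\infty}\|[\tau^t(\alpha_\pm X),A]\|=0.
\end{equation}
Moreover, $\cB$ commutes with $\cN$.
\end{lemma}

\noindent{\bf Proof.} For every $X\in\cA$,
\begin{equation}\label{deriv}
\partial_t\gamma_t(X)=-\i\gamma_t\big([K_\cS+\tau_\cR^{-t}(H_{\rm T}),X]\big).
\end{equation}
For $X=a(f)$ this equals $\i\langle f_t|g_j\rangle\tau^{-t}(\psi_j)$, which gives \eqref{inout}. The
vectors $f$ allowed there are dense in $\fh_j$ and the $\gamma_t$ are automorphisms, so the limits exist on
$\CAR(\fh_\cR)$. The algebraic properties and the first limit in \eqref{asym} follow from the definition.
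The second limit follows from the first and (a). If $\tau^t(B)=\e^{\i\lambda t}B$, then
$\|[\tau^t(\alpha_\pm X),B]\|$ is independent of $t$, and so it vanishes.\hfill$\square$

\begin{lemma}\label{equil}
Let $(\pi,\Omega)$ be the GNS representation of the trace, or of the $(\beta,\mu)$-KMS state of $\tau$. For
$A\in\cO$, every weak limit point $B$ of $\pi(\tau^t(A))$ as $t\to+\infty$ commutes with $\pi(\cN)$.
\end{lemma}

\noindent{\bf Proof.} We omit $\pi$. By \eqref{asym}, $B$ commutes with the outgoing fields. Let
$Y=\alpha_+(a^\#(f))$ be an incoming field. The vector $\Omega$ is separating for $\cA''$, and $Y$ is entire
for the modular group. This is trivial for the trace, and in the KMS case it follows from the boundedness of
$h_\cR$. Hence $Y\Omega=Y'\Omega$ for some $Y'\in\cA'$.

Let $U_t$ be the unitary group which implements $\tau$ and fixes $\Omega$. It commutes with the projection
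$P$ onto the closure of $\cO\Omega$. Set $T=(Y-Y')P$. For $X\in\cO$,
$$
TX\Omega=[Y,X]\Omega,\qquad U_tTU_t^\ast X\Omega=[\tau^t(Y),X]\Omega.
$$
By \eqref{asym}, $U_tTU_t^\ast\to0$ strongly as $t\to+\infty$. For any vector $\Phi$, the vector
$\Xi=T^\ast\Phi$ therefore satisfies
$$
(\Xi|U_t\Xi)=(U_tTU_t^\ast\Xi|U_t\Phi)\to0\qquad(t\to+\infty).
$$
By complex conjugation the same holds as $t\to-\infty$. Testing against the vectors $U_s\Xi$ shows that
$U_t\Xi\to0$ weakly as $|t|\to\infty$. Thus
$$
(\Phi|[Y,\tau^t(A)]\Omega)=(U_{-t}\Xi|A\Omega)\to0.
$$
We obtain $[Y,B]\Omega=0$, and hence $[Y,B]=0$.\hfill$\square$

\subsection{Proof of Theorem \ref{main}}

Throughout this section we assume (R) and fix $(\bbeta,\bmu)$.

\bigskip\noindent{\bf Step 1: purification of the leads.}
Let $\fk=\oplus_jL^2(\rr;\cc^2)$, with $h_\cR$ acting as multiplication by $E$. Write
$\fk=\fk^0\oplus\fk^1$ for the splitting into first and second components. We identify $f\in\fh_j$ with the
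vector $(\sqrt{1-\rho_j}f,\sqrt{\rho_j}f)$ of the $j$-th summand, and set $\fk'=\fk\ominus\fh_\cR$. In that
summand, $\fk'$ contains the vectors $(\sqrt{\rho_j}f,-\sqrt{1-\rho_j}f)$ and all vectors supported outside
$I_j$. Since $\rho_j$ is bounded away from $0$ and $1$ on $I_j$,
\begin{equation}\label{faithful}
\fk=\fk^0+\fk'=\fk^1+\fk'.
\end{equation}

Let $\tA=\CAR(\fh_\cS\oplus\fk)$, and let $\tO$ be its gauge-invariant part. The formulas of Section
\ref{model} extend $\tau$ and $\tau_\cR$ to $\tA$. The two groups agree on $\CAR(\fk')$, which is not coupled
to the sample. So $\alpha_\pm$ extend to $\CAR(\fk)$ and act as the identity on $\CAR(\fk')$. The relations
\eqref{asym} and \eqref{deriv}, and Lemma \ref{equil} for the trace, hold for $\tA$ with the same proofs.

For $f=f^0\oplus f^1\in\fk$ define
$$
b(f)=a(f^0)+a^\ast(f^1),\qquad b_+(f)=\alpha_+(b(f)).
$$
Let $\omega_0$ be the unique state on $\CAR(\fk)$ which vanishes on all $b(f)^\ast b(f)$. It is quasi-free,
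and its density is the projection onto $\fk^1$. Its product $\widetilde\omega_\cR$ with the trace of the sample
therefore extends $\omega_\cR$. Consequently, every almost-$(\bbeta,\bmu)$-KMS state extends to an
$\widetilde\omega_\cR$-normal state.

Let $\cC$ be the convex set of states $\nu$ on $\tA$ such that
$$
\nu(b_+(f)^\ast b_+(f))=0\quad\text{for all }f\in\fk,
$$
or equivalently $\nu\circ\alpha_+=\omega_0$. It is invariant under $\nu\mapsto\nu\circ\tau^t$ for all $t\in\rr$.

\begin{lemma}\label{limit}
Let $\omega$ be normal with respect to $\widetilde\omega_\cR$, or with respect to an element of $\cC$. Then
every weak$^\ast$ limit point of $\omega\circ\tau^t$ as $t\to+\infty$ belongs to $\cC$.
\end{lemma}

\noindent{\bf Proof.} By \eqref{asym}, $\|b_+(f_t)-b(f_t)\|\to0$ as $t\to+\infty$. In both cases, it follows
that $b(f_t)\Omega\to0$, where $\Omega$ is the GNS vector of the reference state. By (a), $b(f_t)\to0$
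strongly in that representation. So does $\tau^t(b_+(f))=b_+(f_t)$.\hfill$\square$

\bigskip\noindent{\bf Step 2: localization.}
Let $\check f(x)=(2\pi)^{-1/2}\int\e^{\i xE}f(E)\,\d E$, so that $f_t$ corresponds to $\check f(x+t)$.
Let $\fk_{<L}$ and $\fk_{>L}$ consist of the vectors for which $\check f$ is supported in $x\le L$ and
$x\ge L$ respectively. For a closed subspace $\fw\subset\fk$ with projection $P_\fw$, put
$$
e_\pm(\fw)=2\sum_j\int_0^\infty\|P_\fw\e^{\mp\i th_\cR}g_j\|\,\d t.
$$
The functions $\sqrt{\rho_j}$ and $\sqrt{1-\rho_j}$ are smooth, so $g_j$ is still of class $H^s$ when viewed
in $\fk$. Thus
\begin{equation}\label{tail}
\|1_{\{|x|>t\}}\check g_j\|=O(t^{-s}),\qquad s>1.
\end{equation}
It follows that $e_-(\fk_{>L})\to0$ as $L\to\infty$, and that $e_+(\fk_{<L})<\infty$ for each $L$. By
dominated convergence, $e_+(\fk_{<L}\ominus\fv)\to0$ along any sequence of finite dimensional subspaces
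$\fv\uparrow\fk_{<L}$. Hence, for each $\epsilon>0$ and all large $L$, there is a decomposition
\begin{equation}\label{split}
\fk=\fw_+\oplus\fv\oplus\fw_-,\qquad\fw_-=\fk_{>L},\qquad\dim\fv<\infty,\qquad e_\pm(\fw_\pm)\le\epsilon,
\end{equation}
whose summands are invariant under the projection onto $\fk^0$. We call it an {\sl $\epsilon$-splitting}.
It is {\sl adapted} to $A\in\tO$ if $\|A-\EE_{\fw_-}A\|\le\epsilon$, which is the case for large $L$. We write
$\cF=\CAR(\fh_\cS\oplus\fv)$. This finite dimensional algebra is the range of $\EE_{\fw_+}\EE_{\fw_-}$.

\begin{lemma}\label{local}
Fix an $\epsilon$-splitting.
\begin{enumerate}[{\rm(1)}]
\item There are unitaries $\Gamma_\pm\in\tO$ with $\|\Gamma_\pm-1\|\le\epsilon$ such that
$\alpha_\pm(X)=\Gamma_\pm X\Gamma_\pm^\ast$ for all $X\in\CAR(\fw_\pm)$.
\item If the splitting is adapted to $A$ and $\|A\|\le1$, then
$\|\tau^t(A)-\EE_{\fw_-}\tau^t(A)\|\le6\epsilon$ for all $t\ge0$.
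\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} (1) Let $\fw=\fw_\pm$, $\pm t\ge0$ and
$$
Q_t=\sum_j\Big(a^\ast(P_\fw\e^{-\i th_\cR}g_j)\psi_j+\psi_j^\ast a(P_\fw\e^{-\i th_\cR}g_j)\Big).
$$
The difference $K_\cS+\tau_\cR^{-t}(H_{\rm T})-Q_t$ is an even element of $\CAR(\fw^\perp)$. For
$X\in\CAR(\fw)$, Equ.\;\eqref{deriv} thus reads $\partial_t\gamma_t(X)=-\i[\gamma_t(Q_t),\gamma_t(X)]$.
Let $\Gamma_t$ be the unitary solution of $\partial_t\Gamma_t=-\i\gamma_t(Q_t)\Gamma_t$ with $\Gamma_0=1$.
The integral of $\|Q_t\|$ over the half-line is at most $\epsilon$. Therefore
\begin{equation}\label{inner}
\gamma_t(X)=\Gamma_tX\Gamma_t^\ast,\qquad\|\Gamma_t-1\|\le\epsilon,
\end{equation}
and $\Gamma_t$ converges in norm as $t\to\pm\infty$.

(2) Let $A'=\EE_{\fw_-}A$, and let $u\in\CAR(\fw_-)$ be unitary. For $t\ge0$ one has
$\e^{-\i th_\cR}\fw_-\subset\fw_-$, so $\tau_\cR^{-t}(u)$ commutes with $A'$. Hence $\gamma_{-t}(u)$ commutes
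with $\tau^t(A')$, and \eqref{inner} gives $\|[u,\tau^t(A')]\|\le4\epsilon$. Now use \eqref{poinc} and
$\|A-A'\|\le\epsilon$.\hfill$\square$

\bigskip\noindent{\bf Step 3: proof of Part (1).}
Let $\fM$ be the weak closure of $\tA$ in the representation of the trace. Let $\mathfrak B$ be the
$\ast$-algebra of gauge-invariant elements of $\fM$ which commute with $\alpha_+(\CAR(\fk))$ and
$\alpha_-(\CAR(\fk))$. Take $B\in\mathfrak B$ and an $\epsilon$-splitting. By Lemma \ref{local}(1),
$\|[u,B]\|\le4\epsilon\|B\|$ for all unitaries $u\in\CAR(\fw_\pm)$. By \eqref{poinc},
$$
\|B-\EE_{\fw_+}\EE_{\fw_-}B\|\le8\epsilon\|B\|.
$$
For $\epsilon<1/8$, this shows that $\EE_{\fw_+}\EE_{\fw_-}$ maps $\mathfrak B$ injectively into $\cF$, so
$\dim\mathfrak B<\infty$. Letting $\epsilon\to0$ shows that $B\in\tA$. Since $B$ commutes with $\CAR(\fk')$, we
get $B=\EE_{\fk'}B\in\cO$.

The finite dimensional space $\mathfrak B$ is invariant under the isometric group $\tau$, so it is spanned by
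eigenvectors. Hence $\mathfrak B\subset\cB$. The converse inclusion follows from Lemma \ref{cook} and (a). This
proves Part (1).

Let $\cE_0$ be the trace preserving conditional expectation of $\tA$ onto $\cB$. It commutes with $\tau$.
If $A\in\tO$ and $\cE_0A=0$, the weak limit points of $\tau^t(A)$ as $t\to+\infty$ are orthogonal to $\cB$. They
also belong to $\mathfrak B=\cB$ by Lemma \ref{equil}. Thus
\begin{equation}\label{weak}
\tau^t(A)\to0\quad\text{weakly in }\fM\text{ as }t\to+\infty.
\end{equation}

\bigskip\noindent{\bf Step 4: averaging over the incoming fields.}
For a finite dimensional subspace $\fu\subset\fk$, let
$$
\Lambda_\fu(X)=\int\alpha_+(u)^\ast X\alpha_+(u)\,\d u,
$$
with the same average as in (b). On states, this map puts the incoming modes in $\fu$ at infinite
temperature. It is positive and unital, and it fixes the elements of $\cB$. One has
$\Lambda_{\fu\oplus\fu'}=\Lambda_\fu\Lambda_{\fu'}=\Lambda_{\fu'}\Lambda_\fu$ for $\fu\perp\fu'$, and
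$\tau^{-t}\Lambda_\fu\tau^t=\Lambda_{\e^{-\i th_\cR}\fu}$.

\begin{lemma}\label{dixmier}
For $A\in\tO$, one has $\|\Lambda_\fu A-\cE_0A\|\to0$ along the net of finite dimensional subspaces of $\fk$.
\end{lemma}

\noindent{\bf Proof.} We may assume $\cE_0A=0$ and $\|A\|\le1$. Since $\|\Lambda_\fu A\|$ is non-increasing in
$\fu$, it suffices to make it small for one $\fu$. Take an $\epsilon$-splitting adapted to $A$. By
\eqref{weak} and $\dim\cF<\infty$, there is $t\ge0$ such that $X=\tau^t(A)$ satisfies
$\|\EE_{\fw_+}\EE_{\fw_-}X\|\le\epsilon$. Lemma \ref{local}(2) gives $\|\EE_{\fw_+}X\|\le7\epsilon$. Hence
$\|\EE_\fu X\|\le8\epsilon$ for some finite dimensional $\fu\subset\fw_+$. By Lemma \ref{local}(1),
$\|\alpha_+(u)-u\|\le2\epsilon$ for all unitaries $u\in\CAR(\fu)$. Therefore
$$
\|\Lambda_{\e^{-\i th_\cR}\fu}A\|=\|\Lambda_\fu X\|\le12\epsilon,
$$
which proves the claim.\hfill$\square$

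\medskip
Let $\cP$ be the set of pairs $(\nu,\nu')\in\cC\times\cC$ which agree on $\cB$. The next lemma says that one
averaging makes all such pairs almost agree at all later times.

\begin{lemma}\label{forget}
Let $A\in\cO$, $\|A\|\le1$ and $\epsilon>0$. There is a finite dimensional $\fu\subset\fk$ such that
$$
|(\nu-\nu')(\Lambda_\fu\tau^t(A))|\le18\epsilon\qquad\text{for all }t\ge0\text{ and }(\nu,\nu')\in\cP.
$$
\end{lemma}

\noindent{\bf Proof.} Take an $\epsilon$-splitting adapted to $A$ and write $\Gamma=\Gamma_+$. Every finite
dimensional subspace of $\fk$ is contained in one of the form $\fu\oplus\fu'$, with $\fu\perp\fw_+$ and
$\fu'\subset\fw_+$ finite dimensional. By Lemma \ref{dixmier} and $\dim\cF<\infty$, we can choose them so that
\begin{equation}\label{reset}
\|(\Lambda_{\fu\oplus\fu'}-\cE_0)(\Gamma F\Gamma^\ast)\|\le\epsilon
\end{equation}
for all gauge-invariant $F\in\cF$ with $\|F\|\le1$. For such $F$, the element $\Gamma F\Gamma^\ast$ commutes with
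$\Gamma\,\CAR(\fw_+)\Gamma^\ast=\alpha_+(\CAR(\fw_+))$. So \eqref{reset} holds with $\Lambda_\fu$ in place of
$\Lambda_{\fu\oplus\fu'}$.

Fix $t\ge0$ and put $X=\EE_{\fw_-}\tau^t(A)\in\CAR(\fh_\cS\oplus\fv\oplus\fw_+)$. Let $F\in\cF$ be the partial
expectation of $X$ over $\fw_+$ in the state $\omega_0$. It is gauge-invariant and $\|F\|\le1$. Normal ordering
shows that $\sigma(X)=\sigma(F)$ for every state $\sigma$ which vanishes on $b(f)^\ast b(f)$ for all $f\in\fw_+$.

For $\nu\in\cC$, the state $\sigma=\nu(\Lambda_\fu(\Gamma\,\cdot\,\Gamma^\ast))$ has this property. Indeed,
$\Gamma b(f)^\ast b(f)\Gamma^\ast=b_+(f)^\ast b_+(f)$, and this element is fixed by $\Lambda_\fu$ because
$\fu\perp\fw_+$. By Lemma \ref{local}, $\|\tau^t(A)-\Gamma X\Gamma^\ast\|\le8\epsilon$. Together with
$\sigma(X)=\sigma(F)$ and \eqref{reset}, this gives
$$
|\nu(\Lambda_\fu\tau^t(A))-\nu(\cE_0(\Gamma F\Gamma^\ast))|\le9\epsilon.
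$$
The element $\cE_0(\Gamma F\Gamma^\ast)$ belongs to $\cB$ and does not depend on $\nu$. The claim
follows.\hfill$\square$

\bigskip\noindent{\bf Step 5: a Doeblin argument.}

\begin{lemma}\label{unique}
Two states in $\cC$ which agree on $\cB$ agree on $\cO$.
\end{lemma}

\noindent{\bf Proof.} Let $A$, $\epsilon$ and $\fu$ be as in Lemma \ref{forget}, and put
$\Delta=\sup_\cP|\nu(A)-\nu'(A)|$.

By \eqref{faithful}, every field $a^\#(f)$ with $f\in\fk$ is the sum of some $b(f')$ and a field over $\fk'$.
Insert this into a Majorana monomial $u\in\CAR(\fu)$, and move the factors $b(f')$ to the right with the
anticommutation relations. Applying $\alpha_+$, we get a finite sum
$$
\alpha_+(u)=u'+\sum_kX_kb_+(f_k),\qquad u'\in\CAR(\fk').
$$
The $b_+(f_k)$ annihilate the GNS vector of any $\nu\in\cC$, and $\CAR(\fk')$ commutes with $\cO$. Let
$D\in\CAR(\fk')$ be the average of $u'^\ast u'$ over the monomials. Then $D\ge0$ and
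$\nu(\Lambda_\fu Z)=\nu(DZ)$ for all $Z\in\cO$ and $\nu\in\cC$. Choose $c\in\,]0,1[$ with $c\|D\|\le1$, and
let $R=(1-cD)^{1/2}\in\CAR(\fk')$. We obtain
\begin{equation}\label{doeblin}
\nu(Z)=c\,\nu(\Lambda_\fu Z)+\nu(RZR),\qquad Z\in\cO,\quad\nu\in\cC.
\end{equation}

Let $(\nu,\nu')\in\cP$. Define $\nu_t=\nu\circ\tau^{-t}$ and the positive functional
$\kappa_t=\nu_t(R\tau^t(\,\cdot\,)R)$ on $\tA$. Define $\nu_t'$ and $\kappa_t'$ in the same way. Since
$(\nu_t,\nu_t')\in\cP$, Lemma \ref{forget} and \eqref{doeblin} with $Z=\tau^t(A)$ give
\begin{equation}\label{contract}
|\nu(A)-\nu'(A)|\le18c\epsilon+|\kappa_t(A)-\kappa_t'(A)|,\qquad t\ge0.
\end{equation}
Because $\Lambda_\fu$ fixes $\cB$, Equ.\;\eqref{doeblin} also gives $\kappa_t(B)=(1-c)\nu(B)$ for $B\in\cB$,
including $B=1$. Finally, $R=\alpha_+(R)$ and $\nu_t\circ\alpha_+=\omega_0$, so that, by (a),
$$
\kappa_t(b_+(f)^\ast b_+(f))=\omega_0(Rb(f_t)^\ast b(f_t)R)\to0\qquad(t\to+\infty).
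$$
The same statements hold for $\kappa_t'$. Thus every weak$^\ast$ limit point of
$(1-c)^{-1}(\kappa_t,\kappa_t')$ belongs to $\cP$. Passing to such a limit in \eqref{contract} and taking the
supremum over $\cP$ yields
$$
\Delta\le18c\epsilon+(1-c)\Delta.
$$
Hence $\Delta\le18\epsilon$, and $\epsilon$ was arbitrary.\hfill$\square$

\bigskip\noindent{\bf Step 6: proof of Parts (2) and (3).}
Let $\sigma$ be a state on $\cB$. Since $\cB$ is finite dimensional and $\omega_\cR$ is faithful, $\sigma$ is the
restriction of $\widetilde\omega_\cR(B^\ast\cdot B)$ for some $B\in\cB$. Choose $t_n\to+\infty$ such that
$\tau^{t_n}$ tends to the identity on $\cB$. By Lemma \ref{limit}, any limit point of
$\widetilde\omega_\cR(B^\ast\tau^{t_n}(\,\cdot\,)B)$ is a state $\nu_\sigma\in\cC$ which extends $\sigma$.

By Lemma \ref{unique}, the restriction of $\nu_\sigma$ to $\cO$ is determined by $\sigma$. As $\cC$ is convex, it
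is an affine function of $\sigma$. For each $A\in\cO$ there is therefore a unique $\cE A\in\cB$ such that
$\nu_\sigma(A)=\sigma(\cE A)$ for all $\sigma$. The map $\cE$ is a positive unital projection onto $\cB$, hence a
conditional expectation. It commutes with $\tau$ because $\cC$ is invariant. By construction,
$$
\nu(A-\cE A)=0\qquad\text{for all }\nu\in\cC.
$$
Part (2) now follows from Lemma \ref{limit}.

If every conserved observable is trivial, then $\cB=\cc$ by (c), and the NESS exists with $\omega_+=\cE$. Applying
Lemma \ref{limit} to the functionals $\nu(X^\ast\cdot X)$, with $\nu\in\cC$ and $X\in\cO$, and polarizing gives
the mixing property. Conversely, we have seen that every state on $\cB$ is the restriction of an
almost-$(\bbeta,\bmu)$-KMS state $\omega_\cR(B^\ast\cdot B)$. A non-trivial conserved observable thus has
different constant expectations in two such states, and the NESS does not exist. This proves Part (3).

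\subsection{Proof of Theorem \ref{cons}}

For $X\in\cA$ and $\varphi\in C_0^\infty(\rr)$, let
$$
X_\varphi=\frac1{2\pi}\int\hat\varphi(t)\,\tau^{-t}(X)\,\d t.
$$
The support ${\rm Sp}(X)$ of the distribution $\varphi\mapsto X_\varphi$ is the Arveson spectrum of $X$. We use
the fact that ${\rm Sp}(XY)$ is contained in the closure of ${\rm Sp}(X)+{\rm Sp}(Y)$
\cite[Section 3.2.3]{BR1}.

Say that $X$ is {\sl visible} on an open set $J\subset\rr$ if $X_\varphi\in\cN$ for all
$\varphi\in C_0^\infty(J)$. The algebra $\cN$ is closed and $\tau$-invariant, so $X$ is visible on $\rr$ if and
only if $X\in\cN$. If $X$ is visible on $J$, then $X^\ast$ is visible on $-J$. If moreover $X$ is in the domain
of the generator of $\tau$, then $[K,X]$ is visible on $J$.

Fix non-empty open intervals $J_j\subset I_j$ on which $g_j$ has no zero. For $\varphi\in C_0^\infty(J_j)$ and
$f=\bar\varphi/\bar g_j$, Equ.\;\eqref{inout} gives
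$$
\alpha_+(a(f))-\alpha_-(a(f))=2\pi\i\,(\psi_j)_\varphi.
$$
So $\psi_j$ is visible on $J_j$. The next lemma lets us reach energies outside the bands.

\begin{lemma}\label{spread}
Let $X$ be even or odd, and assume that $[X,a^\#(f)]_\gr$ is a scalar for all $f\in\fh_\cR$. If $X$ is visible on
$J$, then $[X,\psi_j]_\gr$ is visible on $J+J_j$, and $[X,\psi_j^\ast]_\gr$ is visible on $J-J_j$.
\end{lemma}

\noindent{\bf Proof.} The second claim follows from the first by taking adjoints. Let
$\eta\in C_0^\infty(J+J_j)$. By a partition of unity, we may assume that there is a non-empty open interval $U$ with
$\overline U\subset J_j$ and ${\rm supp}\,\eta-\overline U\subset J$. Choose $\theta\in C_0^\infty(J)$ equal to $1$
near ${\rm supp}\,\eta-\overline U$.

Let $\varphi\in C_0^\infty(U)$, $f=\bar\varphi/\bar g_j$ and $Y=\alpha_+(a(f))$. Then $Y\in\cN$ and
${\rm Sp}(Y)\subset U$. The spectrum of $[X-X_\theta,Y]_\gr$ does not meet ${\rm supp}\,\eta$. Hence
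$$
([X,Y]_\gr)_\eta=([X_\theta,Y]_\gr)_\eta\in\cN.
$$
Let $\ell$ be a bounded linear functional on $\cA$ which vanishes on $\cN$. The function
$$
F(t)=\ell\big(([X,\tau^{-t}(\psi_j)]_\gr)_\eta\big)
$$
is bounded and continuous. Insert \eqref{inout} for $Y$. The term $[X,a(f)]_\gr$ is a scalar, so it does not
contribute, and we get
$$
\int_0^\infty\hat\varphi(t)F(t)\,\d t=0\qquad\text{for all }\varphi\in C_0^\infty(U).
$$
The function $z\mapsto\int_0^\infty\e^{-\i tz}F(t)\,\d t$ is holomorphic for ${\rm Im}\,z<0$ and is
$O(|{\rm Im}\,z|^{-1})$. We have shown that its distributional boundary value vanishes on $U$. Such a function
vanishes identically \cite[Section 3.1]{Ho}. Thus $F=0$ on $[0,\infty[$. From $F(0)=0$ and the Hahn-Banach theorem,
we conclude that $([X,\psi_j]_\gr)_\eta\in\cN$.\hfill$\square$

\bigskip\noindent{\bf(1) implies (2).}
Fix $j$ and write $x=x_j$. Let $w_x$ be the operator of multiplication by $w(x,\cdot)$ on $\fh_\cS$, and recall that
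$V_y=\sum_zw(y,z)n_z$. For $f\in\fh_\cS$ let
$$
Z_f=[a(f),K]=a(h_\cS f)+\xi\sum_y\overline{f(y)}\,V_ya_y+\sum_k\langle f|\phi_k\rangle a(g_k).
$$
Lemma \ref{spread} applies to $Z_f$, and to all even or odd elements of $\CAR(\fh_\cS)$. One has
$$
\{V_ya_y,a_z^\ast\}=\delta_{yz}V_y-w(y,z)a_z^\ast a_y.
$$
It follows that, for $u\in\fh_\cS$, the anticommutator $\{Z_f,a^\ast(u)\}$ is an even element of $\CAR(\fh_\cS)$, and
\begin{equation}\label{double}
[\{Z_f,a^\ast(u)\},a_x]=\xi\,u(x)\,a(w_xf)-\xi\,\langle f|w_xu\rangle\,a_x.
\end{equation}
We show in three stages that $a_x\in\cN$.

First, there is $f\in\fh_\cS$ such that $w_xf\neq0$ and $a(f)$ is visible on a non-empty open set $J$. If
$w(x,x_k)\neq0$ for some $k$, take $f=\delta_{x_k}$. Otherwise $V_x$ commutes with $H_{\rm T}$, and
$[K,V_x]=\d\Gamma([h_\cS,w_x])\in\CAR(\fh_\cS)$. The operator $\{Z_{\delta_x},a_x^\ast\}$ differs from $\xi V_x$ by a
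scalar. By Lemma \ref{spread}, $V_x$ is visible on $J_j-J_j$, and then
$$
[[K,V_x],a_x]=-a(w_xh_\cS\delta_x)
$$
is visible on $J_j-J_j+J_j$. Take $f=w_xh_\cS\delta_x$, for which $w_xf\neq0$ by (I).

Second, we enlarge $J$. Let $l$ be the length of $J_j$, so that $J_j-J_j=\,]-l,l[$. Take $u=\delta_x$ in
\eqref{double} and note that $w_x\delta_x=0$. Two applications of Lemma \ref{spread} show that $a(w_xf)$ is visible
on $J+\,]-l,l[$. By induction, $a(w_x^nf)$ is visible on $J+\,]-nl,nl[$. Since $w_xf\neq0$, the vector $f$ has a
non-zero component $u$ in an eigenspace of $w_x$ with eigenvalue $\lambda\neq0$. For every $n\ge1$, this component is a
linear combination of the vectors $w_x^kf$ with $k\ge n$. So $a(u)$ is visible on $J+\,]-nl,nl[$ for every $n$, and
$a(u)\in\cN$.

Third, $Z_u\in\cN$, and hence $\{Z_u,a^\ast(u)\}\in\cN$. Apply Lemma \ref{spread} to this element, with $J=\rr$.
Since $u(x)=0$, Equ.\;\eqref{double} gives $\xi\lambda\|u\|^2a_x\in\cN$.

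Thus $\psi_j\in\cN$ for all $j$. By \eqref{inout}, $\CAR(\fh_\cR)\subset\cN$, and so $H_{\rm T}\in\cN$. If
$X\in\cN\cap\CAR(\fh_\cS)$, then $[K_\cS,X]=[K,X]-[H_{\rm T},X]\in\cN$. Hence $\cN_\cS\subset\cN$, and (C) gives
$\cN=\cA$.

\bigskip\noindent{\bf(2) implies (3).} By Lemma \ref{cook}, a conserved observable commutes with $\cN=\cA$, and
the center of $\cA$ is trivial.

\bigskip\noindent{\bf(3) implies (1).} If (C) fails, the commutant of $\cN_\cS$ in the matrix algebra
$\CAR(\fh_\cS)$ is not $\cc$. It is invariant under the gauge group and under the dynamics generated by $K_\cS$, and
these two groups commute. Applying (c) twice, we find in it a non-trivial observable which commutes with $K_\cS$. This
observable also commutes with the $\psi_j^\#$ and with the fields of the leads, so it is conserved.

\subsection{Proof of Theorem \ref{rte}}

Under the hypothesis, $\omega_\cR$ is the unique $(\beta,\mu)$-KMS state of the quasi-free dynamics generated by
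$h_\cR+\mu1_\cS$. The group $\tau$ is a perturbation of this dynamics by a self-adjoint element of $\cO$. By Araki's
perturbation theory \cite[Section 5.4.1]{BR2}, $\tau$ has a unique $(\beta,\mu)$-KMS state $\omega_{\beta,\mu}$. It is
a factor state, and it has the same normal states as $\omega_\cR$.

Let $\pi$ be its GNS representation and let $A\in\cO$. By Lemma \ref{equil} and Theorem \ref{cons}, every weak limit
point of $\pi(\tau^t(A))$ as $t\to+\infty$ is central, hence a scalar. By invariance of $\omega_{\beta,\mu}$, this
scalar is $\omega_{\beta,\mu}(A)$. Therefore $\pi(\tau^t(A))\to\omega_{\beta,\mu}(A)$ $\sigma$-weakly. This gives both
the convergence in every almost-$(\bbeta,\bmu)$-KMS state and the mixing property.

\section{Conclusions and open problems}\label{open}

For contacts which are regular at the band edges, neither bound states nor strong interactions prevent the
convergence of time averages. Persistent oscillations and memory of the initial state are carried by the finite
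dimensional algebra $\cB$. Under Conditions (I) and (C), this algebra is trivial as soon as $\xi\neq0$.

The main statement we have not proved is Theorem \ref{main} for a general sample with bare contacts on chains. Out of
equilibrium, the perturbative theorem of \cite{CMP} for that case is not contained in our results. Condition (R)
enters our proof only through the splitting \eqref{split}. For the bare contact, the norm in \eqref{tail} decays like
$t^{-3/4}$, which is not integrable. One would need a different control on the influence of slow particles near the
band edges.

Our argument also gives no rate of convergence. It does not apply at zero temperature either, since
\eqref{faithful} then fails.

\end{document}
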